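\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imag}{Im}

\title[Approximate counterexamples to the toric BKN conjecture]{Approximate counterexamples to the toric Bando--Kasue--Nakajima conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

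\begin{document}
\begin{abstract}
Bando, Kasue, and Nakajima conjectured that simply connected Ricci-flat ALE $4$-manifolds are hyperk\"ahler. We show that for almost every cyclic group at infinity this fails as soon as a very small cone angle defect is allowed. For all but a vanishing proportion of the lens spaces $L(p,q)$ of each large order $p$, we construct a simply connected smooth $4$-manifold with this end and a Ricci-flat ALE metric with holonomy $\SO(4)$ on it. The metric is smooth except for a cone angle $2\pi\beta$ along a chain of spheres, where $1-O(p^{-1}\log^6p)\le\beta\le1$. Examples with cone angles at most $2\pi$ exist for every cyclic group that is not conjugate into $\SU(2)$, which are exactly the groups left open by the recent theorem of Andersson, Dahl, and Nilsson. We do not decide whether $\beta=1$ occurs. The proof obtains toric Ricci-flat metrics as the solutions of an extremal problem for decreasing sequences of symmetric matrices.
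\end{abstract}
\maketitle

\section{Introduction}

A complete Ricci-flat $4$-manifold is \emph{asymptotically locally Euclidean} (ALE) if its end approaches a cone $\R^4/\Gamma$, for a finite group $\Gamma$ acting freely on $S^3$. The known simply connected examples are the hyperk\"ahler metrics of Kronheimer \cite{Kr}, with $\Gamma\subset\SU(2)$. Bando, Kasue, and Nakajima conjectured that this list is complete \cite[Rem.~(1.8)(3)]{BKN}.

For spin manifolds with $\Gamma\subset\SU(2)$ and the trivial spin structure on the end, the conjecture is a theorem of Nakajima \cite{Na} and Dahl \cite{Da}. Yan has recently proved it for $|\Gamma|=2$, with no further hypothesis \cite{Yan}. If the metric is \emph{toric}, that is, invariant under an effective action of the $2$-torus, then $\Gamma$ is cyclic and the end is a lens space $L(p,q)$. In this class Li and Sun settled the spin case \cite[Prop.~A.21]{LS2}. Andersson, Dahl, and Nilsson settled the groups that are conjugate into $\SU(2)$, those with $q\equiv\pm1\pmod p$ \cite{ADN}.

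Toric Ricci-flat ALE metrics are abundant if they may have cone singularities along the invariant spheres \cite{KL}. We call them \emph{toric ALE edge instantons} (Definition~\ref{def:edge}). The toric conjecture says that the cone angles of such a metric can all be $2\pi$ only if it is half flat. The proof in \cite{ADN} rests on an inequality, and it applies equally to cone angles less than $2\pi$, for which the singular curvature is positive. One may hope that sharper inequalities will exclude the remaining groups, at least for angles close to $2\pi$. Our main result shows that there is no such gap.

\begin{introthm}\label{thm:A}
There is a number $p_0$ with the following property. Let $p\ge p_0$, let $0<q<p$ be prime to $p$, and let $d+1$ be the sum of the partial quotients of $p/q$. If $d\le p^{1/8}$, then there is a simply connected toric ALE edge instanton with the end $L(p,q)$ and holonomy $\SO(4)$ that has the same cone angle $2\pi\beta$ along all its compact invariant spheres, where
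\[
1-\frac{25\,d^2}{p}\le\beta\le1 .
\]
\end{introthm}

The underlying manifold is smooth, and holonomy refers to the set where the metric is smooth. The hypothesis on $d$ is almost always satisfied. By a theorem of Yao and Knuth \cite{YK}, the mean of the sum of the partial quotients over $1\le q\le p$ is $O(\log^2p)$. So for each $p$, all but a proportion $O(\log\log p/\log p)$ of the units $q$ have $d\le\log^3p$, and for these $1-\beta=O(p^{-1}\log^6p)$. The singularity can also be moved to a single plane, along which the angle is then at least $2\pi$ (Proposition~\ref{prop:plane}).

If the angles are not required to be close to $2\pi$, then no group outside $\SU(2)$ is an exception.

\begin{introthm}\label{thm:B}
For every lens space $L(p,q)$ with $q\not\equiv\pm1\pmod p$ there is a simply connected toric ALE edge instanton with this end, holonomy $\SO(4)$, and all cone angles at most $2\pi$.
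\end{introthm}

For $q\equiv\pm1$ the argument of \cite{ADN} shows that the closed formula for toric instantons produces no such metric (Section~\ref{subsec:B}). In this sense the theorem of \cite{ADN} is optimal.

These results neither prove nor disprove the conjecture. If $\beta=1$ for one of the metrics of Theorem~\ref{thm:A}, then that metric is a counterexample, and our method cannot tell whether this happens. What the theorem shows is that a proof of the conjecture, even in the toric case, has to separate the angle $2\pi$ from angles within $O(p^{-1}\log^6p)$ of it, on the side of positive curvature.

We start from the closed formula of Andersson, Dahl, and Nilsson \cite{Geroch}, in which the rod vectors are pairs of Hankel determinants, and from their diamond inequality \cite{N4,ADN}. The new idea is to replace the Hankel matrices by an arbitrary decreasing sequence of symmetric matrices, and to make the rod vectors as long as possible. The Lagrange equations of this problem restore the Hankel structure (Section~\ref{sec:var}). Ricci-flat metrics are thus found by maximising over a compact set. We then tune the maximum by lengthening blocks in which two rod vectors alternate (Sections~\ref{sec:est} and~\ref{sec:proof}). Such blocks were used by Li and Sun to construct compact Einstein manifolds \cite{LS2}, after their construction of asymptotically flat instantons by varying cone angles \cite{LS1}.

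\section{Words and paths of matrices}\label{sec:words}

The discrete data of a toric metric form a sequence of vectors in a plane. We first fix the language for such sequences, and then describe how they arise from matrices.

\subsection{Words and edge instantons}
Write the torus as $\mathfrak t/2\pi\Lambda$. A \emph{word} is a sequence $c=(c_0,\dots,c_n)$ in $\mathfrak t$ in which consecutive letters are linearly independent, and so are the two \emph{ends} $c_0$ and $c_n$. The other letters are \emph{interior}. The signs of the letters will never matter. The ends define the norm
\[
\|\alpha c_0+\beta c_n\|=|\alpha|+|\beta| ,
\]
whose unit ball is the diamond of \cite{ADN}. A \emph{subword} is a word $(c_i,c_{i+1},\dots,c_k)$ with $k\ge i+2$. For $t>0$ we put $c(t)=(c_0,tc_1,\dots,tc_{n-1},c_n)$.

A \emph{lattice word} $v$ is a word whose consecutive letters form bases of $\Lambda$. It is the sequence of rod vectors of a smooth, simply connected toric $4$-manifold $M_v$ \cite{OR}, \cite[\S2]{ADN}. The circle generated by $v_j$ fixes a surface $S_j$, which is a plane for $j=0,n$ and a sphere otherwise. If $(v_0,e)$ is a basis of $\Lambda$ and $v_n=pe-qv_0$, then the end of $M_v$ is $L(p,q)$. We disregard orientations.

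\begin{definition}\label{def:edge}
An \emph{edge metric} on $M_v$ with the cone angles $2\pi\beta_0,\dots,2\pi\beta_n$ is an invariant metric on the union of the free orbits with the following behaviour near $S_{j-1}\cup S_j$, away from the other surfaces. In suitable polar coordinates $(r_1,\phi_1,r_2,\phi_2)$, with $\partial_{\phi_1}=v_j$ and $\partial_{\phi_2}=v_{j-1}$, it is a smooth invariant metric on an open subset of $\C^2$, expressed in the variables $r_1e^{i\beta_j\phi_1}$ and $r_2e^{i\beta_{j-1}\phi_2}$. A \emph{toric ALE edge instanton} is a Ricci-flat edge metric with $\beta_0=\beta_n=1$ and an ALE end.
\end{definition}

\subsection{Paths}
A \emph{path} of size $m$ is a sequence of real symmetric $m\times m$ matrices
\[
1=T_0\ge T_1\ge\dots\ge T_n=-1 .
\]
Its \emph{steps} $\Delta_j=\frac12(T_{j-1}-T_j)$ are positive semi-definite and add up to $1$. Let $\xi$ be the last basis vector and $A=\xi^\perp$. For a symmetric matrix $T$ with the compression $T_A$ to $A$, put
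\[
V(T)=(a,b)=(\det T_A,\det T),\qquad f(T)=\adj(T)\,\xi ,
\]
with $a=1$ if $m=1$. Then $Tf=b\xi$ and $\xi^Tf=a$, so that
\begin{equation}\label{eq:det}
\det\bigl(V(T),V(T')\bigr)=f(T)^T(T'-T)f(T').
\end{equation}
Along a path we write $V_j=(a_j,b_j)$ and $f_j$. We have $V_0=(1,1)$ and $V_n=\pm(1,-1)$. The norm defined by these two vectors is $\max(|a|,|b|)$, so $\|V_j\|\le1$.

Every path comes from a flag. Let $E_j=\Delta_j^{1/2}$, let $H_j$ be its image, and let $H=\bigoplus H_j$. The isometry $E=(E_1,\dots,E_n)$ identifies $A\subset\R^m$ with subspaces $A\subset B$ of $H$. Then $T_j$ is the compression to $B$ of the reflection $J_j$ that is $-1$ on $H_1\oplus\dots\oplus H_j$ and $1$ on the other summands. Conversely, every flag $A\subset B\subset H$ with $\dim B/A=1$ gives a path.

\begin{definition}
Let $c$ be a sequence of non-zero vectors with independent ends. A path \emph{realises} $c$ with the \emph{weights} $t_j>0$ if $t_0=t_n=1$ and $V_j=\pm t_j\Phi c_j$ for all $j$, for some linear isomorphism $\Phi\colon\mathfrak t\to\R^2$. We call $c$ \emph{feasible} if it has a realisation with all weights at least $1$. If $n\ge2$, then $t(c)$ denotes the supremum of the smallest interior weight over all realisations, and $t(c)=0$ if there is none.
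\end{definition}

We usually omit $\Phi$. The interior letters of a feasible sequence have norm at most $1$. Realisations and their weights survive the deletion of interior letters, and the reversal of the order, by $T_j\mapsto-T_{n-j}$.

\begin{lemma}\label{lem:ops}
\begin{enumerate}
\item If a path has the vectors $(a_j,b_j)$, then there is a path with the vectors $\pm(b_j,a_j)$ whose steps have no larger rank.
\item Let $T$ realise $c$ with the weights $t_j$, and let $\Delta_i$ have rank one. Let $S$ realise a sequence $(t_{i-1}c_{i-1},u_1,\dots,u_k,t_ic_i)$. Then $(\dots,c_{i-1},u_1,\dots,u_k,c_i,\dots)$ has a realisation in which all letters keep their weights. Its steps have rank at most one if those of $T$ and $S$ do.
\item Suppose that $\|c_1\|\le1$ with respect to $c_0,c_n$, and that $(c_1,\dots,c_n)$ has a realisation. Then $(c_0,\dots,c_n)$ has a realisation with the weight $1$ at $c_1$ and the same other weights. In particular, an end can be multiplied by $\lambda\ge1$ without changing the weights.
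\end{enumerate}
\end{lemma}

\begin{proof}
For (i) take the flag $B^\perp\subset A^\perp$, and use Jacobi's formula for complementary minors of $J_j=J_j^{-1}$.

For (ii) write $\Delta_i=uu^T$ and $T_*=\frac12(T_{i-1}+T_i)$. Let $\xi',A'$ belong to $S$, and let $I$ be the linear map into $\R^m\oplus A'$ that sends $\xi'$ to $u$ and is the identity on $A'$. Put
\begin{equation}\label{eq:subst}
\widehat S_l=(T_*\oplus0)+IS_lI^T .
\end{equation}
These matrices decrease from $T_{i-1}\oplus1$ to $T_i\oplus(-1)$. Together with the earlier $T_j\oplus1$ and the later $T_j\oplus(-1)$ they form a path, with the distinguished vector $\xi$. Taking the Schur complement of the block $A'$ gives
\[
\det\widehat S_l=a(S_l)\det T_*+b(S_l)\,u^T\adj(T_*)u ,
\]
and a formula of the same kind for the compression to $\xi^\perp$. So $V(\widehat S_l)$ is the image of $V(S_l)$ under a linear map that does not depend on $l$. This map sends the two ends to $V_{i-1}$ and $\pm V_i$. By (i) we can arrange the relative sign so that the letters $u_l$ are sent to the right directions.

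For (iii) consider the paths $1\ge2uu^T-1\ge-1$ of size $2$, with $|u|\le1$. The middle vector is $(2u_1^2-1,\,1-2|u|^2)$, which up to sign is an arbitrary vector of norm at most $1$. The last step is $uu^T$, so (ii) applies. For the final statement, prepend $\lambda c_1$ and delete $c_1$.
\end{proof}

\section{The closed formula}\label{sec:formula}

Certain paths with steps of rank one define Ricci-flat metrics. The formula is that of \cite{Geroch}. We need it for arbitrary data and with control at the singular set, so we include a direct verification.

\subsection{Hankel paths}
Let $\mu=\sum_{j=1}^n\omega_j\delta_{w_j}$ with $w_1<\dots<w_n$ and $\omega_j>0$, and let $0\le s\le n-1$. The polynomials of degree $<s$ and $\le s$ form a flag in $L^2(\mu)$. We call its path the \emph{Hankel path} of \emph{order} $s$ with the \emph{lengths} $\ell_j=w_{j+1}-w_j$. Here $\xi$ is the orthonormal polynomial of degree $s$, and $\Delta_j=e_je_j^T$, where $e_j^Th=\omega_j^{1/2}h(w_j)$ for a polynomial $h$. Let $\mu_j=J_j\mu$, and let $H_s$ denote the Hankel determinant of size $s$ of the moments of a measure. Then
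\[
V_j=\Bigl(\frac{H_s(\mu_j)}{H_s(\mu)},\frac{H_{s+1}(\mu_j)}{H_{s+1}(\mu)}\Bigr).
\]
A word is \emph{critical} if a Hankel path realises it with all weights equal to $1$.

\begin{lemma}\label{lem:hankel}
A Hankel path has the following properties.
\begin{enumerate}
\item If $s=0$, then $a_j=1$, and if $s=n-1$, then $b_j=(-1)^j$. Otherwise $\|V_j\|<1$ for $0<j<n$.
\item $\det(V_{j-1},V_j)<0$ for all $j$, and $\sum_j|\det(V_{j-1},V_j)|\ge|\det(V_0,V_n)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the diamond inequality \cite[Lemma~3.1]{N4}, \cite[Lemma~4.2]{ADN}. For (ii), a change of $T$ by a multiple of $e_je_j^T$ does not change $\adj(T)e_j$. Hence
\begin{equation}\label{eq:ef}
e_j^Tf_{j-1}=e_j^Tf_j ,
\end{equation}
and \eqref{eq:det} gives $\det(V_{j-1},V_j)=-2(e_j^Tf_j)^2$. By the determinant formula for orthogonal polynomials \cite[Ch.~II]{Sz}, $f_j(z)=\kappa H_s((z-x)\mu_j)$ with a constant $\kappa>0$ independent of $j$, and $f_0=\xi$. So $|f_j(w_j)|=\kappa H_s(|w_j-x|\mu)$. Heine's formula \cite[Lemma~4.1]{ADN} and the triangle inequality show that this number is positive and at least $|\xi(w_j)|$. Finally $\sum_j(e_j^T\xi)^2=1$ and $|\det(V_0,V_n)|=2$.
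\end{proof}

\subsection{The metric}
For $\zeta=z+i\rho$ with $\rho>0$ put $R_j=|w_j-\zeta|$, $\varpi_j=(w_j-\zeta)/R_j$, and
\[
Z=\sum_j\varpi_j\Delta_j,\qquad P=\sum_jR_j^{-1}\Delta_j,\qquad (a,b)=V(Z).
\]
Since $\Imag Z=-\rho P$, the matrix $Z$ is invertible, and $F=\Imag(a\bar b)/\rho=f(Z)^*Pf(Z)$ is positive. With linear coordinates $\psi^0,\psi^1$ on $\R^2$ define
\begin{equation}\label{eq:metric}
g=F^{-1}\,|b\,d\psi^0-a\,d\psi^1|^2+F\,(d\rho^2+dz^2).
\end{equation}

\begin{proposition}\label{prop:metric}
Let $v$ be a lattice word, and suppose that $(t_0v_0,\dots,t_nv_n)$ is critical, with $t_j>0$. Then \eqref{eq:metric} is a Ricci-flat edge metric on $M_v$ with the cone angles $2\pi/t_j$. It is ALE if $t_0=t_n=1$, and it has holonomy $\SO(4)$ if $1\le s\le n-2$.
\end{proposition}

\begin{proof}
\emph{Step 1: the Einstein equations.} Let $\tau=a/b=\xi^TZ^{-1}\xi$, $y=\Imag\tau$, and $\partial=\partial/\partial\zeta$. Then $F=|b|^2y/\rho$. By the usual reduction (see \cite[\S2.1]{Geroch}), $g$ is Ricci-flat if
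\begin{equation}\label{eq:einstein}
\partial\bar\partial\tau+\frac i{4\rho}(\partial\tau-\bar\partial\tau)=\frac{\partial\tau\,\bar\partial\tau}{iy},\qquad
\partial\log(F\rho^{1/2})=\frac{i\rho\,\partial\tau\,\partial\bar\tau}{y^2}.
\end{equation}
The first equation says that $\tau$ is an axisymmetric harmonic map from the complement of the axis in $\R^3$ to the hyperbolic plane.

With $Y=\sum_jR_j^{-1}(w_j-\bar\zeta)^{-1}\Delta_j$ we have
\[
\partial Z=-\tfrac12P,\qquad\bar\partial Z=\tfrac12P-i\rho Y,\qquad\partial\bar\partial Z=-\tfrac14Y .
\]
We check \eqref{eq:einstein} at one point. After a constant real change of basis, which multiplies $b$ by a constant and does not change $\tau$, we may assume that $P=1$ there. Put $Q=Z^{-1}$ and $u=Q\xi$, so that $Q-\bar Q=2i\rho Q\bar Q$. Multiplication by $x-\bar\zeta$ maps $A$ into the complexification of $B$, so $Y\bar Z$ is the identity on $A$. As $Y$ is symmetric, $Y=\bar Q+\sigma\bar u\bar u^T$ for some $\sigma\in\C$. Put
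\[
m_0=|u|^2=\frac y\rho,\qquad m_1=u^Tu,\qquad m_2=u^T\bar Qu=\frac{m_1-m_0}{2i\rho},\qquad\chi=1-2i\sigma y .
\]
Since $\bar\partial Z=\frac12Z\bar Q-i\rho\sigma\bar u\bar u^T$, we obtain $\partial\tau=\frac12m_1$, $\bar\partial\tau=-\frac12\chi m_0$, and
\[
\partial\bar\partial\tau=-\tfrac12\chi m_2+\tfrac14(m_2+\sigma m_0^2)=\frac{(1-2\chi)m_1+\chi m_0}{8i\rho}.
\]
So both sides of the first equation equal $-\chi m_1/(4i\rho)$. Moreover
\[
\partial\log|b|^2=i\rho\bar\sigma m_2=\frac{(\bar\chi-1)(m_1-m_0)}{4iy},\qquad
\partial\log y=\frac{m_1+\bar\chi m_0}{4iy},\qquad
\partial\log\rho^{-1/2}=-\frac{m_0}{4iy}.
\]
The sum of these three terms is $\bar\chi m_1/(4iy)$, which is the right-hand side of the second equation.

\emph{Step 2: the axis.} Write $\zeta=w_j-\bar k^2/2$ with $k=r_1+ir_2$ and $r_1,r_2\ge0$. Then $\rho=r_1r_2$ and $\varpi_j=\bar k/k$. Away from the other points $w_i$, the real part of $\varpi_i$ and its imaginary part divided by $\rho$ are smooth functions of $(r_1^2,r_2^2)$, for $i\ne j$. Since $\Delta_j$ has rank one, $V(Z)$ is an affine function of $\varpi_j$. It follows that
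\[
kV(Z)=r_1U_1+ir_2U_2 ,
\]
where $U_1,U_2$ are real vectors that depend smoothly on $(r_1^2,r_2^2)$. On the two adjacent rods $Z$ equals $T_{j-1}$ and $T_j$. So $U_1=V_{j-1}$ for $r_2=0$, and $U_2=V_j$ for $r_1=0$.

The function $D=|\det(U_1,U_2)|=|k|^2F$ is positive, also on these rods, where $f(Z)\ne0$, and at $k=0$, by Lemma~\ref{lem:hankel}(ii). If $(\theta_1,\theta_2)$ is dual to $(U_2,U_1)$, then
\begin{equation}\label{eq:local}
g=D\,(dr_1^2+r_1^2\theta_1^2+dr_2^2+r_2^2\theta_2^2).
\end{equation}
Let $\varphi_1,\varphi_2$ be the angles dual to $V_j,V_{j-1}$. Each $\theta_l-d\varphi_l$ is a combination of $r_1^2d\varphi_1$ and $r_2^2d\varphi_2$ with coefficients smooth in $(r_1^2,r_2^2)$. So \eqref{eq:local} is smooth in the variables $r_le^{i\varphi_l}$. As $V_j=\pm t_jv_j$, the cone angles are $2\pi/t_j$.

\emph{Step 3: infinity.} Now write $\zeta=-\bar k^2/2$, $\varpi=\bar k/k$, and $R=|\zeta|$. Then
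\[
\frac{\varpi_j}{\varpi}=\frac{R^2-w_jz+iw_j\rho}{RR_j}=1+\rho^2O(R^{-4})+i\rho\,O(R^{-2}).
\]
The $O$-terms are real smooth functions of $(r_1^2,r_2^2)$, with the corresponding bounds on all derivatives. The two components of $V(Z/\varpi)$ have the same form. Hence $k\varpi^{-s}V(Z)=r_1U_1+ir_2U_2$ with
\[
U_1=(1,1)+r_2^2O(R^{-2}),\qquad U_2=(1,-1)+r_1^2O(R^{-2}).
\]
So \eqref{eq:local} holds again, and it differs from twice the Euclidean metric by $O(|k|^{-2})$, with derivatives. The angles are now dual to $\pm V_n$ and $V_0$. For $t_0=t_n=1$ the end is therefore ALE.

\emph{Step 4: holonomy.} Suppose that $W^+=0$ for one of the orientations. Then $(dX^\flat)^+$ is parallel for every $X\in\mathfrak t$, and so has constant norm. At the fixed point over $w_j$, the field $X=x_1V_j+x_2V_{j-1}$ rotates two planes with the speeds $x_1,x_2$. So this norm is a universal multiple of $|x_1\pm x_2|$. The kernel $\R u$ of the functional $x_1\pm x_2$ is therefore independent of $j$, and $|\det(u,V_{j-1})|=|\det(u,V_j)|$ for all $j$. This gives $\|V_1\|\ge1$, so $s\in\{0,n-1\}$ by Lemma~\ref{lem:hankel}(i).

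For the other orders neither $W^+$ nor $W^-$ vanishes identically. Both are trace-free, so they have rank at least $2$ where they are non-zero. The holonomy algebra then contains both copies of $\mathfrak{su}(2)$.
\end{proof}

The next lemma is the usual uniqueness argument for harmonic maps with prescribed singularities \cite{We}; compare \cite{KL}.

\begin{lemma}\label{lem:unique}
If two Hankel paths with the same lengths realise the same word, then they have the same weights and define the same metric.
\end{lemma}

\begin{proof}
Translate so that the points $w_j$ agree, and regard both metrics as having Killing fields in $\mathfrak t$. The distance between the two harmonic maps is subharmonic off the axis in $\R^3$. By \eqref{eq:local}, the two Gram matrices of the Killing fields are locally uniformly comparable up to the axis, so the distance is locally bounded. By Step~3 it tends to zero at infinity. The axis has zero capacity, so the distance vanishes by the maximum principle.

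By \eqref{eq:einstein} the two functions $F$ then have a constant ratio, which is $1$ by Step~3. The weights agree because $g(V_j,V_j)/(\rho^2F)$ tends to $1$ on the $j$th rod.
\end{proof}

\section{The extremal problem}\label{sec:var}

We now show that a path which makes its vectors as long as possible is built from Hankel paths.

\subsection{Multipliers}
The paths of size $m$ are parametrised by the compact manifold of the tuples $E=(E_1,\dots,E_n)$ of $m\times m$ matrices with $\sum E_i^TE_i=1$, through $\Delta_i=E_i^TE_i$. Let $T$ be a path whose vectors $V_j$ form a word. A \emph{multiplier} of $T$ is a non-zero tuple of linear functionals $\gamma_1,\dots,\gamma_{n-1}$ on $\R^2$ such that $\sum\gamma_j(V_j)$ is stationary at $E_i=\Delta_i^{1/2}$ and all numbers $\ell_j=\gamma_j(V_j)$ are non-negative. We write $V_j=V_j^++V_j^-$, with $V_j^+\in\R V_0$ and $V_j^-\in\R V_n$.

\begin{lemma}\label{lem:mult}
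Let $\gamma$ be a multiplier, let $j_1<\dots<j_{r-1}$ be the indices with $\ell_j>0$, and put $j_0=0$ and $j_r=n$.
\begin{enumerate}
\item $r\ge2$.
\item There is a Hankel path with the lengths $\ell_{j_1},\dots,\ell_{j_{r-1}}$ and the vectors $\pm V_{j_0},\dots,\pm V_{j_r}$. It has the same numbers $\xi^TT\xi$ as $T_{j_0},\dots,T_{j_r}$.
\item Each segment $(V_{j_{l-1}},\dots,V_{j_l})$ is a word that has a realisation with all weights $1$.
\item $\sum_j\gamma_j(V_j^\pm)=\frac12\sum_j\ell_j(1\pm\xi^TT_j\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\gamma_j(a,b)=\gamma_j'a+\gamma_j''b$. The gradient of $T\mapsto\gamma_j(V(T))$ at $T_j$ is
\[
G_j=\gamma_j'\,\bigl(\adj((T_j)_A)\oplus0\bigr)+\gamma_j''\adj T_j ,
\]
and $G_jT_jx=\ell_jx$ for $x\in A$. By Lagrange's rule there are symmetric matrices $\Omega_1,\dots,\Omega_n$ with
\[
\Omega_{j+1}-\Omega_j=G_j,\qquad E_i\Omega_i=0 .
\]
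In particular $\Omega_iT_i=\Omega_iT_{i-1}$, so $\Omega_{j+1}T_{j+1}-\Omega_jT_j=G_jT_j$. Choose numbers $w_i$ with $w_{j+1}-w_j=\ell_j$. Then there is a linear map $X\colon A\to\R^m$ with $\Omega_iT_ix=w_ix-Xx$ for all $i$ and all $x\in A$. Applying $E_i$ gives $w_iE_ix=E_iXx$. So the operator $W$ on $H$ that equals $w_i$ on $H_i$ satisfies
\begin{equation}\label{eq:WA}
WA\subset B .
\end{equation}

(i) Suppose that all $\ell_j$ vanish. Then $X$ is multiplication by the common value of the $w_i$, and $\Omega_i$ vanishes on $T_iA$. Since $V_i\ne0$, this space is the hyperplane $f_i^\perp$. So $\Omega_i$ is a multiple of $f_if_i^T$. By \eqref{eq:det}, $E_if_i\ne0$, so $\Omega_i=0$, and all $G_j$ vanish. But $\gamma_j$ is a multiple of $\det(V_j,\cdot)$, whose gradient is $f_jf_j^T\ne0$ by \eqref{eq:det}. Hence $\gamma=0$, a contradiction.

(ii) Let $K_1,\dots,K_r$ be the eigenspaces of $W$. Let $C=\bigoplus C_l$, with $C_l\subset K_l$, be the largest $W$-invariant subspace of $A$. Let $A_1$ and $A_0$ be the orthogonal complements of $C$ in $A$ and $B$. Put $A_{k+1}=\{x\in A_k:Wx\in A_k\}$ for $k\ge1$.

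Then $WA_k\subset A_{k-1}$, so by induction $A_{k+1}$ has codimension at most one in $A_k$. The codimension is one if $A_k\ne0$, by the maximality of $C$. So with $s=\dim A_1$, the space $A_s$ is spanned by one vector $h$. The operator $W$ maps $A_k\setminus A_{k+1}$ into $A_{k-1}\setminus A_k$. Hence $h,Wh,\dots,W^sh$ is a basis of $A_0$, and its first $s$ members span $A_1$.

Let $h_l$ be the component of $h$ in $K_l$. If $h_l=0$, then for $j_{l-1}\le j\le j_l$ the matrix $T_j$ is the direct sum of a fixed matrix and a matrix on $C_l\subset A$. The vectors $V_j$ would then be proportional, so $h_l\ne0$. Thus $A_1\subset A_0$ is the flag of polynomials for the measure with the masses $|h_l|^2$ at the eigenvalues of $W$. Each reflection $J_{j_l}$ acts on every summand of $C$ by a sign, and $\xi\in A_0$. This proves (ii).

(iii) Let $j_{l-1}\le j\le j_l$, and let $S_j$ be the compression of $J_j$ to $C_l\oplus\R h_l$. These matrices form a path with the distinguished vector $h_l/|h_l|$. The compression of $J_j$ to $A_0\oplus C_l$ has the form \eqref{eq:subst}, and the other summands of $C$ contribute a fixed sign. So $V_j$ is the image of $V(S_j)$ under a fixed linear map. The map is invertible, since consecutive $V_j$ are independent.

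(iv) Since $T_j\Omega_jT_j=T_{j-1}\Omega_jT_{j-1}$, both $\sum T_jG_jT_j$ and $\sum G_j$ telescope to $\Omega_n-\Omega_1$. We have $\xi^TG_j\xi=\gamma_j''a_j$, and expanding $\det T_j$ along the last row gives $\xi^TT_jG_jT_j\xi=\ell_j\,\xi^TT_j\xi-\gamma_j'b_j$. Hence
\[
\sum_j(\gamma_j'b_j+\gamma_j''a_j)=\sum_j\ell_j\,\xi^TT_j\xi .
\]
The claim follows from $V_j^\pm=\frac12(a_j\pm b_j)(1,\pm1)$.
\end{proof}

Suppose that $T$ realises a word with weights $t_j\ge1$. We call a multiplier \emph{active} if $\ell_j=0$ whenever $t_j>1$. The following is the constraint qualification of Mangasarian and Fromovitz \cite{MF} in our setting.

\begin{lemma}\label{lem:open}
Let $c^x$ be a smooth curve of words in $\R^2$ with the fixed ends $V_0,V_n$, and let $V_j=t_jc_j^0$ with $t_j\ge1$. Let $\dot c$ be its velocity at $x=0$. If $\sum_jt_j\gamma_j(\dot c_j)<0$ for every active multiplier, then for all small $x>0$ the word $c^x$ has a realisation of the same size with weights at least $1$.
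\end{lemma}

\begin{proof}
Consider the map $\Psi(E,t)=(V_j/t_j)_{0<j<n}$, with $t\in[1,\infty)^{n-1}$. Its differential maps the tangent cone at the given point onto a polyhedral cone. The non-zero functionals that are $\le0$ on this cone are the tuples $(t_j\gamma_j)$ with $\gamma$ active. So $\dot c$ lies in the interior of the cone.

Choose a simplex in the tangent cone that is mapped bijectively onto a neighbourhood of $\dot c$. In a chart, the difference quotients of $\Psi$ converge uniformly to the differential on this simplex. By Brouwer's theorem, their images contain a fixed neighbourhood of $\dot c$ for small $x$.
\end{proof}

\subsection{The maximum}
We first show that Hankel paths are global maximisers.

\begin{proposition}\label{prop:comp}
Let $c$ be critical with the lengths $\ell_j$. Then the weights of every realisation of $c$ satisfy $\sum_j\ell_j\log t_j\le0$.
\end{proposition}

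\begin{proof}
Maximise $\sum\ell_j\log t_j$ among the realisations of a given size. The maximum is attained, since the weights are bounded above. Lagrange's rule gives a number $\lambda\ge0$ and functionals $\gamma_j$, not all zero, such that $\sum\gamma_j(V_j)$ is stationary and $\gamma_j(V_j)=\lambda\ell_j$. By Lemma~\ref{lem:mult}(i), $\lambda>0$. By Lemma~\ref{lem:mult}(ii), the maximising weights are those of a Hankel path with the lengths $\ell_j$. They equal $1$ by Lemma~\ref{lem:unique}.
\end{proof}

\begin{proposition}\label{prop:structure}
Let $c$ be a word with $n\ge2$ and $t=t(c)>0$.
\begin{enumerate}
\item There are indices $0=j_0<\dots<j_r=n$, with $r\ge2$, such that these letters of $c(t)$ form a critical word, and the segments of $c(t)$ between them are feasible.
\item There are numbers $\ell_j\ge0$ with sum $1$ such that $\sum\ell_j\log t_j\le\log t$ for every realisation of $c$.
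\item There is a realisation of $c$ with steps of rank one and interior weights at least $t$. Its size is at most $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix the size of some realisation, and let $t'$ be the maximum of the smallest interior weight in this size. Regard a maximiser as a realisation of $c(t')$. Lemma~\ref{lem:open}, applied to the curve $c(t'+x)$, shows that it has an active multiplier, which we normalise by $\sum\ell_j=1$. Lemma~\ref{lem:mult} gives (i) with $t'$ in place of $t$. Proposition~\ref{prop:comp}, applied to the critical word, gives (ii) with $t'$ in place of $t$. Hence $t'=t$.

For (iii) use induction on $n$, the case $n=1$ being trivial. The segments are shorter than $c$, so they have realisations with steps of rank one and weights at least $1$. Insert these into the Hankel path by Lemma~\ref{lem:ops}(ii). The size is at most $n$ because the steps add up to $1$.
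\end{proof}

So a word is feasible if and only if $t(c)\ge1$. By the bound on the size, feasibility passes to limits of words.

\begin{corollary}\label{cor:calc}
\begin{enumerate}
\item If the words $c$ and $(c_{i-1},u_1,\dots,u_k,c_i)$ are feasible, then so is the word obtained by inserting $u_1,\dots,u_k$ into $c$.
\item Let $c$ be \emph{minimal}, that is, feasible with $n\ge2$ and with no feasible proper subword. Then $c(t)$ is critical for $t=t(c)\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), realise $c$ with steps of rank one, and enlarge the ends of the second word by the weights of $c_{i-1}$ and $c_i$. Then apply Lemma~\ref{lem:ops}(ii).

For (ii), suppose that a segment in Proposition~\ref{prop:structure}(i) has an interior letter. If one of its ends is $c_0$ or $c_n$, enlarge this end by the factor $t$. We obtain $t$ times a proper subword of $c$, which is then feasible. This is a contradiction, so $r=n$.
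\end{proof}

\section{Three estimates}\label{sec:est}

Write $(e,f)^N$ for the block $e,f,\dots,e,f$ of $N$ pairs of independent vectors. We show that a long block destroys feasibility, and that it does so slowly. We also show that enlarging a single end produces a definite gain. The first estimate uses the static metric with equally spaced rods, a Riemannian version of the Israel--Khan metric \cite{IK}.

\begin{lemma}\label{lem:static}
The word $(e,\frac12f,\frac12e,f)$ is critical. If $(\lambda f,(e,f)^N,\lambda e)$ is feasible, then $N\le3\lambda^4$.
\end{lemma}

\begin{proof}
Let $n=2N+1$, $s=N$, $w_k=k$, $\Pi(x)=\prod_k(x-k)$, and $\omega_k=1/|\Pi'(k)|$. Let $P_j$ be the monic polynomial of degree $N$ whose roots are the $k\le j$ with $k-j$ odd and the $k>j$ with $k-j$ even. At the other $N+1$ points, the mass of $\mu_j$ is $(-1)^j/\Pi'(k)$. By Lagrange interpolation, $(-1)^j\int P_jh\,d\mu_j$ is the coefficient of $x^N$ in $h$, for $\deg h\le N$.

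The case $j=0$ shows that $\xi=P_0$, and then $T_jP_j=(-1)^j\xi$. Applying $\adj T_j$ gives $b_j=(-1)^ja_j$ and $f_j=a_jP_j$. So the directions of the $V_j$ alternate between those of the two ends. By \eqref{eq:ef},
\[
\Bigl|\frac{a_j}{a_{j-1}}\Bigr|=\Bigl|\frac{P_{j-1}(j)}{P_j(j)}\Bigr|=\frac{\epsilon(j-1)}{\epsilon(n-j)},\qquad\epsilon(r)=\prod_{k=1}^rk^{(-1)^k}.
\]
For $N=1$ this gives $|a_1|=|a_2|=\frac12$, which is the first claim.

In general, Wallis' product gives $\epsilon(2i-1)\epsilon(2i)\ge\pi/2$ and
\[
\epsilon(2i)\epsilon(2i+1)=\frac\pi2\prod_{k>i}\Bigl(1-\frac1{4k^2}\Bigr)\le\frac\pi2\exp\Bigl(-\frac1{4(i+1)}\Bigr).
\]
Hence $|a_{2h}|\le(h+1)^{-1/4}$, and $|a_{n-j}|=|a_j|$ by symmetry. The geometric mean of $|a_1|,\dots,|a_{2N}|$ is therefore at most $(N!)^{-1/(4N)}\le(N/3)^{-1/4}$. The interior letters of the given word have norm $1/\lambda$. If it is feasible, then $1/\lambda$ is at most this mean, by Proposition~\ref{prop:comp}.
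\end{proof}

\begin{lemma}\label{lem:insert}
Let $c$ be a word that contains $(e,f)^N$ in its interior, and let $c^+$ be obtained by replacing this block by $(e,f)^{N+1}$. Then $t(c^+)\ge2^{-1/N}t(c)$.
\end{lemma}

\begin{proof}
Assume that $t=t(c)>0$. The new block is $e,(f,e)^N,f$, and each of its $N$ pairs $(f,e)$ can be regarded as the inserted one. By Lemma~\ref{lem:static} and Corollary~\ref{cor:calc}(i), $c^+$ has a realisation with interior weights at least $t/2$ on this pair and at least $t$ elsewhere. Take the numbers $\ell_j$ of Proposition~\ref{prop:structure}(ii) for $c^+$, and choose a pair on which their sum is at most $1/N$. Then $\log t(c^+)\ge\log t-N^{-1}\log2$.
\end{proof}

\begin{lemma}\label{lem:end}
Let $c$ be a feasible word with $n\ge2$ whose interior letters have norm at most $1-\eta$. Let $0<\theta\le(\eta/(20\lceil\log_2n\rceil))^2$ and $0\le\delta\le1$. If one end of $c$ is multiplied by $e^\delta$, then the resulting word has $t\ge e^{\theta\delta}$.
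\end{lemma}

\begin{proof}
We may assume that the end is $c_0$. Let $x$ be the largest number in $[0,\delta]$ for which
\[
(e^xc_0,e^{\theta x}c_1,\dots,e^{\theta x}c_{n-1},c_n)
\]
is feasible, and suppose that $x<\delta$. Take a realisation with weights at least $1$. In coordinates that fix the two ends, the velocity of this curve satisfies $t_j\dot c_j=\theta V_j-V_j^+$. By Lemma~\ref{lem:open} it suffices to prove that every active multiplier with $\sum\ell_j=1$ has
\[
\vartheta:=\sum_j\gamma_j(V_j^+)>\theta .
\]

Pass to the Hankel path of Lemma~\ref{lem:mult}(ii), and number its $r\le n$ points so that $0=w_1<\dots<w_r=1$. Its interior vectors have norm at most $e^\theta(1-\eta)\le1-\eta/2$, so
\[
\tr(1-T_j^2)\ge1-b_j^2\ge\eta/2 .
\]
Identify $L^2(\mu)$ with $\R^r$. Let $K$ be the orthogonal projection onto $B$, let $W=\operatorname{diag}(w_i)$, and let $h=(1-K)W\xi$. By Lemma~\ref{lem:mult}(iv), $\vartheta=\sum_iw_i\xi_i^2$, so $|h|^2\le\vartheta$. By \eqref{eq:WA}, $KW-WK=\xi h^T-h\xi^T$. Since $\tr(1-T_j^2)=4\sum_{i\le j<k}K_{ik}^2$,
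\[
\frac\eta2\le\sum_j\ell_j\tr(1-T_j^2)=4\sum_{i<k}(w_k-w_i)K_{ik}^2=4\sum_{i<k}K_{ik}(\xi_ih_k-h_i\xi_k)\le8\,\|K^\triangle\|\,\vartheta^{1/2},
\]
where $K^\triangle$ is the strictly upper triangular part of $K$. Repeated halving of the index set writes $K^\triangle$ as a sum of $\lceil\log_2r\rceil$ matrices, each an orthogonal direct sum of blocks of $K$. This is the familiar bound for triangular truncation \cite{KP}, $\|K^\triangle\|\le\lceil\log_2n\rceil$. Hence $\vartheta\ge(\eta/(16\lceil\log_2n\rceil))^2>\theta$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

By Corollary~\ref{cor:calc}(ii) and Proposition~\ref{prop:metric}, a minimal lattice word $v$ gives a toric ALE edge instanton with the cone angle $2\pi/t(v)$. For Theorem~\ref{thm:A} we have to find such a word with prescribed ends and with $t(v)$ close to $1$. We start from a feasible word and lengthen its blocks one after the other, until all proper subwords have become infeasible. The estimates of Section~\ref{sec:est} show that the whole word survives this.

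\subsection{The words of a lens space}
Choose a basis $(e_1,f_1)$ of $\Lambda$, and put
\[
v_0=e_1-f_1,\qquad v_\infty=(p-q)e_1+qf_1=pe_1-qv_0 .
\]
Define further bases as follows. Write $v_\infty=y_je_j+x_jf_j$. If $x_j>y_j$, let $(e_{j+1},f_{j+1})=(e_j+f_j,f_j)$, and if $x_j<y_j$, let $(e_{j+1},f_{j+1})=(e_j,e_j+f_j)$. This is the subtractive Euclidean algorithm, and it stops with $v_\infty=e_d+f_d$. For integers $N_j\ge2$ consider the lattice word
\begin{equation}\label{eq:word}
v=\bigl(v_0,(e_1,f_1)^{N_1},\dots,(e_d,f_d)^{N_d},v_\infty\bigr).
\end{equation}
Its end is $L(p,q)$. Two letters at distance two have the determinant $0$ or $\pm1$. We assume that $d\le p^{1/8}$ and that $p$ is large, and we put $\eta=1/(2d+2)$.

For $1\le i\le k\le d$ let $v[i,k]$ be the subword from the last letter equal to $\pm(e_i-f_i)$ to the first letter equal to $e_k+f_k$. It contains the blocks $i,\dots,k$, and it depends only on $N_i,\dots,N_k$. Its interior letters are among the $e_j,f_j$ with $i\le j\le k$, and $v[1,d]=v$.

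\begin{lemma}\label{lem:sub}
Every minimal subword of $v$ is one of the $v[i,k]$. The associated Hankel path has an order with $1\le s\le n-2$, where $n+1$ is the number of letters. The interior letters have norm at most $1-\eta$ with respect to the ends of the subword. The same norm bound holds for $v$, whether or not it is minimal.
\end{lemma}

\begin{proof}
Let $(u_0,\dots,u_n)$ be a minimal subword. By Corollary~\ref{cor:calc}(ii), a Hankel path has the vectors $V_j=t_ju_j$ with $t_0=1\le t_1$, after a change of signs. By Lemma~\ref{lem:hankel}(ii), $u_0+u_2=\kappa u_1$, and $|\kappa|\le1$. If $s=0$ or $s=n-1$, then one coordinate of this relation reads
\begin{equation}\label{eq:extreme}
t_0^{-1}+t_2^{-1}=\pm\kappa\,t_1^{-1},
\end{equation}
which is impossible. So $1\le s\le n-2$, $n\ge3$, and the interior letters have norm less than $1$. In particular $u_2\ne\pm u_0$ and $u_{n-2}\ne\pm u_n$. So the subword begins with a letter that is dropped between two blocks, or with $v_0$. It ends with a letter that is introduced between two blocks, or with $v_\infty$. Hence it is some $v[i,k]$.

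For $i\le j\le k$, the ends of $v[i,k]$ are, up to sign, $y'e_j-x'f_j$ and $ye_j+xf_j$. The pairs $(x,y)$ and $(x',y')$ arise from $(1,1)$ by fewer than $d$ additions of one entry to the other. So all entries are positive, and the ratio of the entries in each pair lies between $1/d$ and $d$. With $p'=xy'+x'y$ we have
\[
p'(1-\|e_j\|)=p'-x-x'=x(y'-1)+x'(y-1).
\]
If $y,y'\ge2$, this is at least $p'/2$. If $y'=1<y$, it is at least $x'y/2$, while $p'\le(d+1)x'y$. The case $y=1<y'$ is symmetric. In the remaining case $\|e_j\|=1$ and $p'\le2d$, which is excluded both for minimal subwords and for $v$. The same argument applies to $f_j$.
\end{proof}

\begin{lemma}\label{lem:bound}
If $v$ is feasible, then it has at most $p^{10}$ letters.
\end{lemma}

\begin{proof}
Fix $j$, and write $v_0=y'e-x'f$ and $v_\infty=ye+xf$ with $(e,f)=(e_j,f_j)$. All four coefficients lie between $1$ and $p$. The sequence $(2pv_0,(e,f)^{N_j},v_\infty)$ is feasible. By Lemma~\ref{lem:ops}(iii) and its mirror image, we can append $4p^2e$ and then prepend $4p^2f$. Deleting the old ends and applying Lemma~\ref{lem:static} gives $N_j\le3(4p^2)^4$.
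\end{proof}

\begin{lemma}\label{lem:start}
If all $N_j$ equal $N_0=\lfloor\eta p/(8d)\rfloor$, then $\log t(v)\ge\eta/4$.
\end{lemma}

\begin{proof}
No interior letter is parallel to $v_\infty$. So repeated use of Lemma~\ref{lem:ops}(iii), with rapidly decreasing weights, shows that $t=t(v)>0$. Let $u_0=v_0,u_1,\dots,u_r=v_\infty$ be the letters selected by Proposition~\ref{prop:structure}(i), and put $\Sigma=\sum_l|\det(u_{l-1},u_l)|$. By Lemma~\ref{lem:hankel}(ii), $\max(t,t^2)\,\Sigma\ge p$. So it suffices to show that $\Sigma\le(1-\eta/2)p$.

The pairs within one block contribute at most $2dN_0\le\eta p/4$, and there are at most $d+1$ other pairs. Let $X_j'$ and $X_j$ be the largest absolute values of the coordinates of $v_0$ and of $v_\infty$ in the basis $(e_j,f_j)$. They bound the coordinates of all earlier and all later letters, respectively. The $X_j'$ increase from $1$, the $X_j$ decrease, and $X_jX_j'\le dp$ by the proof of Lemma~\ref{lem:sub}.

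Let $k$ be the largest index with $X_k'\le(dp)^{1/2}$. A pair that ends in one of the blocks $1,\dots,k$, or begins in one of the blocks $k+1,\dots,d$, has a determinant of absolute value at most $(dp)^{1/2}$. One pair $(u,u')$ remains. Since $r\ge2$, it contains an interior letter, so $|\det(u,u')|\le p\|u\|\|u'\|\le(1-\eta)p$. Finally $(d+1)(dp)^{1/2}\le\eta p/4$ for large $p$.
\end{proof}

\subsection{The main theorem}
Put
\[
\delta=\frac\eta4,\qquad\theta=\Bigl(\frac\eta{20\lceil10\log_2p\rceil}\Bigr)^2,\qquad\varepsilon=\frac{\log2}{N_0}.
\]
Then $\varepsilon=O(d^2/p)$, while $\theta^2\delta$ is at least a constant times $d^{-5}\log^{-4}p$. Since $d\le p^{1/8}$, for large $p$ we have
\begin{equation}\label{eq:small}
\varepsilon\le\tfrac12\theta^2\delta,\qquad d\varepsilon\le\tfrac12\theta\delta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Begin with all $N_j$ equal to $N_0$. We go through the stages $k=1,\dots,d$. At stage $k$ we increase $N_k$, one unit at a time, until none of the proper subwords $v[i,k]$ of $v$ is feasible. Later stages do not change these subwords. We claim that each stage ends, that
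\begin{equation}\label{eq:inv}
\log t(v)\ge\theta\delta-k\varepsilon\qquad\text{after stage }k<d,
\end{equation}
and that $v$ is feasible after stage $d$. For $k=0$, \eqref{eq:inv} follows from Lemma~\ref{lem:start}. There is nothing to prove at a stage in which $N_k$ is not changed.

Suppose that at some moment of stage $k$ a proper subword $u=v[i,k]$ is feasible, and choose $i$ as large as possible. By Lemma~\ref{lem:sub} and the earlier stages, $u$ is minimal. Let $v'$ be the word obtained from $v$ by deleting the interior of $u$. It is a subsequence of the word at the beginning of the stage, so
\begin{equation}\label{eq:parent}
\log t(v')\ge\theta\delta-(k-1)\varepsilon\ge\tfrac12\theta\delta .
\end{equation}
By Corollary~\ref{cor:calc}(i), $v$ is feasible. So Lemma~\ref{lem:bound} bounds $N_k$, and the stage ends. It also shows that Lemma~\ref{lem:end} applies to $u$ with our $\eta$ and $\theta$. We now improve the bound on $t(v)$, using Corollary~\ref{cor:calc}(i) in each of three cases.

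If $i>1$ and $k<d$, both ends of $u$ are interior letters of $v'$. Insert the multiple $t(v')u$ into $v'(t(v'))$. This gives $t(v)\ge t(v')$, so $\log t(v)\ge\theta\delta-(k-1)\varepsilon$.

If $i=1$, then $v'$ is a subsequence of the initial word, so $v'(e^\delta)$ is feasible. The last end of $u$ occurs in it multiplied by $e^\delta$. Lemma~\ref{lem:end} gives $\log t(v)\ge\theta\delta$.

If $k=d$, we use \eqref{eq:parent} and apply Lemma~\ref{lem:end} to the first end of $u$. This gives $\log t(v)\ge\frac12\theta^2\delta$.

Apply these bounds just before the last increase of $N_k$. By Lemma~\ref{lem:insert}, this increase lowers $\log t(v)$ by at most $\varepsilon$. Together with \eqref{eq:small} this proves the claims.

After stage $d$ the word $v$ is feasible, and by Lemma~\ref{lem:sub} it is minimal. Continue to increase $N_d$ as long as $v$ remains feasible. This ends by Lemma~\ref{lem:bound}. The word remains minimal, since lengthening a block cannot make a subword $v[i,k]$ feasible. One more pair would destroy feasibility, so Lemma~\ref{lem:insert} gives
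\begin{equation}\label{eq:final}
0\le\log t(v)<\varepsilon .
\end{equation}
By Corollary~\ref{cor:calc}(ii), the word $v(t(v))$ is critical, and by Lemma~\ref{lem:sub} its order satisfies $1\le s\le n-2$. Proposition~\ref{prop:metric} gives a toric ALE edge instanton on $M_v$ with holonomy $\SO(4)$ and $\beta=1/t(v)$. Finally $1-\beta\le\varepsilon\le25d^2/p$ for large $p$.
\end{proof}

On the same manifold the defect can be confined to one of the two planes. The asymptotic cone then has the same singularity.

\begin{proposition}\label{prop:plane}
The manifold $M_v$ just constructed carries a Ricci-flat edge metric with holonomy $\SO(4)$ for which $\beta_1=\dots=\beta_n=1$ and $1\le\beta_0\le1+O(p^{-1}d^4\log^2p)$.
\end{proposition}

\begin{proof}
Let $v^\lambda$ be the word $v$ with $v_0$ replaced by $\lambda v_0$. Suppose that it is feasible, with $1-\eta/2\le\lambda\le1$. Its interior letters have norm at most $1-\eta/2$, so Lemma~\ref{lem:end} gives $t(v)\ge\lambda^{-\theta/4}$. By \eqref{eq:final} and \eqref{eq:small}, $-\log\lambda\le4\varepsilon/\theta<\eta/2$. So there is a smallest $\lambda$ for which $v^\lambda$ is feasible, and it satisfies this bound.

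By Lemma~\ref{lem:ops}(iii), this $v^\lambda$ is minimal. If $t=t(v^\lambda)>1$, then dividing $v^\lambda(t)$ by $t$ and enlarging the last end would show that $v^{\lambda/t}$ is feasible. So $t=1$, and $v^\lambda$ is critical. The orders $0$ and $n-1$ are excluded by \eqref{eq:extreme}, with $t_0=\lambda$ and $t_1=1$. Now apply Proposition~\ref{prop:metric}.
\end{proof}

\subsection{Arbitrary cyclic groups}\label{subsec:B}
If the angles may be far from $2\pi$, then the diamond inequality alone is enough to make all proper subwords infeasible.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $2\le q\le p-2$, a basis $(v_0,v_1)$ of $\Lambda$, and $v_\infty=pv_1-qv_0$. The point $u=\frac p{q+1}v_1$ lies in the open side of the diamond between $v_0$ and $v_\infty$.

Since $|\det(v_1,v_\infty)|=q\ge2$, the Hirzebruch--Jung subdivision of the cone spanned by $v_1$ and $-v_\infty$ has interior vectors $v_2,\dots,v_{n-1}$, with $n\ge3$ \cite[\S2.6]{Fu}. They complete a lattice word with $v_n=-v_\infty$. They have the form $\alpha v_1+\alpha'v_n$ with $\alpha>0$, $\alpha'\ge1/q$, and $\alpha+\alpha'\le1$. So they lie in the open cone spanned by $v_0$ and $-v_\infty$.

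Let $\lambda<1$ be close to $1$. In the triangle with the vertices $\lambda u$, $u$, $v_n$ choose a strictly convex arc from $\lambda u$ to $v_n$ that bulges away from the origin. Put $c_0=v_0$, and for $j\ge1$ let $c_j$ be the positive multiple of $v_j$ on this arc. The factor is greater than $1$ for $0<j<n$.

Points in their natural order on the segment from $u$ to $v_n$ are realised, with weights $1$, by a path of size one. Prepending $v_0$ by Lemma~\ref{lem:ops}(iii), we see that $c$ is feasible.

Every proper subword has an interior letter of norm greater than $1$, and so is infeasible. For a subword that does not contain $c_0$, this follows from strict convexity. For a subword $(c_0,\dots,c_k)$ with $k<n$, let $\lambda\to1$. Then $c_1$ tends to $u$, while $c_k$ tends to an interior point of the diamond of $c$. The limiting diamond of the subword meets the boundary of that of $c$ only in $\pm v_0$, so it does not contain $u$.

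Thus $c$ is minimal, and $c(t)$ is critical for some $t\ge1$. If its order were $0$ or $n-1$, then $a_j^2-b_j^2$ would not change sign, by Lemma~\ref{lem:hankel}(i). But $v_1$ and $v_2$ lie in adjacent open quadrants of the basis $(v_0,v_\infty)$, so it does. Proposition~\ref{prop:metric} completes the proof.
\end{proof}

The hypothesis $q\not\equiv\pm1$ is necessary for metrics of the form \eqref{eq:metric}. Suppose that such a metric is an ALE edge instanton with cone angles at most $2\pi$, and that $1\le s\le n-2$. Then its interior rod vectors lie in the open diamond, by Lemma~\ref{lem:hankel}(i), and the lattice lemma \cite[Lemma~5.2]{ADN} gives $q\not\equiv\pm1$. For $s=0$ the formula is the Gibbons--Hawking ansatz, which is half flat. The order $n-1$ reduces to the order $0$ by Lemmas~\ref{lem:ops}(i) and~\ref{lem:unique}.

Our argument places the number $t(v)$ of a minimal word in the interval $[1,e^\varepsilon)$, but it does not determine it. The toric conjecture predicts that $t(v)\ne1$ for all the words \eqref{eq:word} that are minimal. This remains open.

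\section*{Computation}
No computer calculations are used in this paper.

\end{document}
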